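\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=1ex,leftmargin=2em,label={\rm(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}

\title[Balanced families of simplices]{Balanced families of simplices and equidissections in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stein conjectured that a balanced polygon has no dissection into an odd number of triangles of equal area. Rudenko proved this for rational dissections, and Krachun proved it in general. We solve the corresponding problem in every dimension $d$. If $d$ is a power of a prime $p$, the number of simplices in an equidissection of a balanced polytope is divisible by $p$, and no other divisibility holds for all balanced polytopes. The proof rests on an extension of Rudenko's theorem on flows to families of simplices over a valued field. We also show that Monsky's theorem on centrally symmetric polygons holds in $\R^d$ exactly when $d$ is even, and that Mead's theorem on cubes holds for all unions of axis-parallel boxes.
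\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero with a valuation $\nu$, not necessarily discrete or of rank one. We write $\cO$ for the valuation ring, $\fm$ for its maximal ideal, and $\Bbbk$ for the residue field. Fix $d\geq 2$. A \emph{simplex} in $K^d$ is a sequence $S=(x_0,\dots,x_d)$ of affinely independent points. Its \emph{determinant} and its \emph{weight} are
\[
\det S=\det(x_1-x_0,\dots,x_d-x_0),\qquad m(S)=\nu(\det S),
\]
and its \emph{lattice} $L(S)$ is the $\cO$-module spanned by its edge vectors.

Let $F=(F_1\subset\dots\subset F_d)$ be a complete flag of linear subspaces of $K^d$. A permutation $\sigma$ of $\{0,\dots,d\}$ is \emph{adapted} to $F$ if each $F_i$ is spanned by $x_{\sigma(1)}-x_{\sigma(0)},\dots,x_{\sigma(i)}-x_{\sigma(0)}$. If there is no such permutation, put $h_F(S)=0$. Otherwise there are exactly two, which differ by exchanging $\sigma(0)$ and $\sigma(1)$, and both give the same vector
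\[
h_F(S)=\sgn(\sigma)\,\bigl(x_{\sigma(1)}-x_{\sigma(0)}\bigr).
\]
These vectors are the Hadwiger invariants of degree one (\cite{Had57}, \cite{Sah79}). A finite family $\cS$ of simplices, with repetitions allowed, is \emph{balanced} if $\sum_{S\in\cS}h_F(S)=0$ for every $F$. For $d=2$ this says that the oriented sides parallel to any given line add up to zero.

We prove the following property of balanced families.

\begin{theorem}\label{MainTheorem}
Let $p$ be a prime with $\nu(p)>0$, let $d$ be a power of $p$, and let $\cS$ be a nonempty balanced family of simplices in $K^d$.
\begin{enumerate}
\item We have
\[
\nu\Bigl(\sum_{S\in\cS}\det S\Bigr)\geq \nu(p)+\min_{S\in\cS}m(S).
\]
\item Let $L$ be maximal under inclusion among the lattices $L(S)$, and let $m$ be the common weight of the simplices with lattice $L$. Then $\nu\bigl(\sum_{L(S)=L}\det S\bigr)>m$.
\end{enumerate}
In particular, for $K=\Q$ and $p=2$, every maximal lattice occurs an even number of times, and the number of simplices of minimal weight is even.
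\end{theorem}

A $K^2$-valued flow on a trivalent graph gives a balanced family: the three vectors leaving a vertex are the sides of a triangle, and the degenerate triangles can be discarded. Thus the case $K=\Q$, $d=2$ of Theorem~\ref{MainTheorem} contains the main theorem of Rudenko (\cite{Rud14}). The closest earlier result is due to Krachun (\cite{Kra26}), who treated $d=2$ and discrete valuations. He showed that the valuation of the sum in (i) exceeds the minimal weight, and proved a planar form of (ii) along the way. When $2$ is ramified, the bound (i) is stronger than his even in the plane.

These results grew out of questions about dissections. By a \emph{polytope} we mean a finite union of $d$-dimensional simplices in $\R^d$; it need not be convex or connected. A \emph{dissection} writes it as such a union with disjoint interiors, not necessarily face to face. In an \emph{equidissection} all the simplices have the same volume. Monsky proved that every equidissection of a square has an even number of triangles (\cite{Mon70}), and then extended this to centrally symmetric polygons (\cite{Mon90}). Praton did the same for polyominoes (\cite{Pra02}). Stein's conjecture (\cite{Ste00}), proved in \cite{Rud14} for rational dissections and in \cite{Kra26} in general, extends it to all balanced polygons. In higher dimensions, Mead showed that the number of simplices in an equidissection of a cube is divisible by $d!$ (\cite{Mea79}), and Kasimatis and Stein treated the octahedron (\cite{KS90}).

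Call a polytope \emph{balanced} if the simplices of a dissection, ordered so that their determinants are positive, form a balanced family. This does not depend on the dissection. Products of polytopes of positive dimension are balanced. So are zonotopes, and so are all polytopes \emph{translation-equivalent} to a cube, that is, those which can be cut into simplices and reassembled into a cube by translations. In the plane the last condition is equivalent to being balanced (\cite{HG51}); in higher dimensions it is more restrictive. Either condition could therefore be used to pose Stein's problem in $\R^d$, and the answer turns out to be the same for both. Put
\[
g_d=\gcd_{0<a<d}\binom{d}{a}=
\begin{cases}
p&\text{if $d$ is a power of a prime $p$,}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Stein's problem in all dimensions]\label{SteinTheorem}
Suppose that a balanced polytope $P\subseteq\R^d$ is dissected into simplices of volumes $v_1,\dots,v_N$. Then $\vol(P)/g_d$ is integral over $\Z[v_1,\dots,v_N]$. If the volumes are equal, then $g_d$ divides $N$. In the last statement $g_d$ cannot be replaced by a larger integer, even for polytopes translation-equivalent to a cube.
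\end{theorem}

For example, the number of tetrahedra in an equidissection of a prism over any polygon, or of any zonohedron, is a multiple of three. For parallelograms, the integrality statement is due to Abrams and Pommersheim (\cite{AP24}).

In the plane, the theorems of Monsky and Praton are special cases of Stein's conjecture. In higher dimensions they have their own extensions, which do not follow from Theorem~\ref{SteinTheorem}.

\begin{theorem}\label{SymmetricTheorem}
If $d$ is even, every equidissection of a centrally symmetric polytope in $\R^d$ has an even number of simplices. If $d$ is odd, some centrally symmetric convex polytope in $\R^d$ with $2d+2$ vertices has an equidissection into an odd number of simplices.
\end{theorem}

\begin{theorem}\label{BoxTheorem}
If $P\subseteq\R^d$ is a finite union of axis-parallel boxes, the number of simplices in every equidissection of $P$ is divisible by $d!$.
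\end{theorem}

The idea of sorting the pieces of a dissection by their lattices is taken from \cite{Rud14}. In place of the dual graph and the descent on flows used in \cite{Rud14} and \cite{Kra26}, we work in the Steinberg module, where we choose a basis compatible with all the lattices at once. We write $\det S$ as a sum of $d$-th powers over the vertices, as in Lawrence's volume formula (\cite{Law91}), and expand this sum in the basis. The balancing condition is linear, and it controls the $d$-th powers because $t\mapsto t^d$ is additive modulo $p$.

\section{Proof of Theorem \ref{MainTheorem}}

Let $W$ be a vector space of dimension $n\geq1$ over a field. The \emph{Steinberg module} $\St(W)$ is the abelian group generated by symbols $[w_1,\dots,w_n]$ with $w_i\in W\setminus\{0\}$, subject to two relations: a symbol with linearly dependent entries is zero, and
\begin{equation}\label{Cocycle}
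\sum_{i=0}^n(-1)^i[w_0,\dots,w_{i-1},w_{i+1},\dots,w_n]=0.
\end{equation}
This presentation goes back to Lee and Szczarba (\cite{LS76}); we take it as the definition. Applying \eqref{Cocycle} to sequences with two proportional entries shows that a symbol is alternating and is unchanged when an entry is rescaled. We use three standard kinds of homomorphisms from $\St(W)$.

First, let $F$ be a complete flag in $W$. The \emph{level} of a nonzero vector $w$ is the least $i$ with $w\in F_i$. Let $\epsilon_F[w_1,\dots,w_n]$ be the sign of the sequence of levels if this sequence is a permutation of $1,\dots,n$, and zero otherwise. Vectors of distinct levels are independent, and in \eqref{Cocycle} either no term contributes or two terms cancel. So we get a homomorphism $\epsilon_F\colon\St(W)\to\Z$.

Second, fix a determinant on $W$, regard vectors as linear functions on the dual space, and put
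\[
\Phi[w_1,\dots,w_n]=\frac{\det(w_1,\dots,w_n)}{w_1\cdots w_n}.
\]
By Cramer's rule, $\Phi$ is a homomorphism to the field of fractions of the symmetric algebra of $W$. We write $\Phi_\xi$ for its value at a linear functional $\xi$ which vanishes on none of the vectors involved.

Third, suppose that the field is $K$, and let $L\subseteq W$ be a \emph{lattice}, that is, the $\cO$-span of a basis. Rescaling each entry of a symbol to lie in $L\setminus\fm L$ and reducing modulo $\fm L$ gives a homomorphism
\[
\red_L\colon\St(W)\to\St(L/\fm L).
\]
The composition $\epsilon_F\circ\red_L$ is a form of the coloring used by Monsky and Mead.

Let $\xi$ be a linear functional on $W$, and let $a=(w_1,\dots,w_n)$ be a basis with $\xi(w_i)=1$ for all $i$. Denote its $\cO$-span by $L(a)$. For any lattice $L$ with $\xi(L)\subseteq\cO$,
\begin{equation}\label{Support}
\red_L[a]\neq0\quad\Longrightarrow\quad L\subseteq L(a).
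\end{equation}
Indeed, if $\red_L[a]\neq0$, then $L$ has a basis $\lambda_1w_1,\dots,\lambda_nw_n$, and $\lambda_i=\xi(\lambda_iw_i)\in\cO$.

The next lemma adapts the broken circuit basis of a matroid (see \cite{Bjo92}) to a valued field. Reductions of the closely related Orlik--Solomon algebras at lattices were studied by de Shalit (\cite{dS01}).

\begin{lemma}\label{LemmaBasis}
Let $W$ be a vector space over $K$, let $E$ be a finite subset of the hyperplane $\xi=1$, and let $\St(E)\subseteq\St(W)$ be generated by the symbols with entries in $E$. There is a set $\cB$ of bases of $W$ contained in $E$ such that:
\begin{enumerate}
\item the symbols $[b]$, $b\in\cB$, form a $\Z$-basis of $\St(E)$;
\item for any basis $a\subseteq E$, the expansion of $[a]$ involves only those $b$ with $L(b)\subseteq L(a)$;
\item for any lattice $L$, the elements $\red_L[b]$ with $b\in\cB$ and $L(b)=L$ are linearly independent over $\Z$.
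\end{enumerate}
Moreover, every homomorphism $\St(E)\to\Z$ is an integer combination of the maps $\epsilon_F$.
\end{lemma}

\begin{proof}
Number the elements of $E$, and list every basis $a\subseteq E$ in decreasing order $w_1>\dots>w_n$. Let $|a|$ be the sum of the numbers of its elements. Write $b\prec a$ if $L(b)\subsetneq L(a)$, or if $L(b)=L(a)$ and $|b|<|a|$. This is a partial order on a finite set. Let $F(a)$ be the flag in $L(a)/\fm L(a)$ whose $i$-th term is spanned by the images of $w_1,\dots,w_i$. Let $\cB$ consist of those $a$ for which, for every $i$, the vector $w_i$ is the smallest element of $E\cap L(a)$ with image in $F(a)_i$.

Suppose that $a\notin\cB$. Then for some $i$ there is $e\in E$ with $e<w_i$ and $e=\sum c_jw_j$, where all $c_j$ lie in $\cO$ and $c_j\in\fm$ for $j>i$. By \eqref{Cocycle} we have $[a]=\sum_j\pm[a_j]$, where $a_j$ is obtained from $a$ by replacing $w_j$ with $e$, and the sum runs over $j$ with $c_j\neq0$. If $c_j\in\fm$, then $L(a_j)\subsetneq L(a)$. Otherwise $L(a_j)=L(a)$ and $j\leq i$, so $|a_j|<|a|$. In both cases $a_j\prec a$. By induction, every $[a]$ is an integer combination of symbols $[b]$ with $b\in\cB$ and $L(b)\subseteq L(a)$.

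For $b\in\cB$ put $\phi_b=\epsilon_{F(b)}\circ\red_{L(b)}$, so that $\phi_b[b]=1$. Suppose that $\phi_b[a]\neq0$. By \eqref{Support}, $L(b)\subseteq L(a)$. If these lattices are equal, then for each $i$ exactly one element of $a$ has image of level $i$ with respect to $F(b)$, and this element is not smaller than the $i$-th element of $b$. Hence $b=a$ or $b\prec a$. Thus the matrix $(\phi_b[a])_{a,b\in\cB}$ is unitriangular, and (i)--(iii) follow.

We also see that the maps $\phi_b$ form a basis of $\operatorname{Hom}(\St(E),\Z)$. Running the same argument with the trivial valuation, for which every $\phi_b$ is of the form $\epsilon_F$, gives the last assertion.
\end{proof}

We now attach elements of $\St(K^d)$ to a simplex $S=(x_0,\dots,x_d)$. For edge vectors $w_1,\dots,w_d$ of $S$ put
\[
\langle w_1,\dots,w_d\rangle=\frac{\det(w_1,\dots,w_d)}{\det S}\,[w_1,\dots,w_d].
\]
The coefficient is $\pm1$ if the edges form a spanning tree, and $0$ otherwise. This expression is symmetric in its entries, and changes sign when an entry does. The \emph{cone} of $S$ at $x_i$ is $C_i=\langle x_l-x_i: l\neq i\rangle$. We have $\epsilon_F(C_i)=\sgn(\sigma)$ if some $\sigma$ adapted to $F$ has $\sigma(0)=i$, and $\epsilon_F(C_i)=0$ otherwise. Therefore
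\begin{equation}\label{Cones}
\sum_{i=0}^d\epsilon_F(C_i)\,x_i=-h_F(S),
\qquad
\Phi_\xi(C_i)=\frac{\det S}{\prod_{l\neq i}\xi(x_l-x_i)}.
\end{equation}

Let $A$ be the graded commutative ring with generators $y_{il}$ of degree one, for distinct $i,l\in\{0,\dots,d\}$, and relations
\[
y_{il}=-y_{li},\qquad y_{ki}\,y_{kl}=y_{il}\,(y_{ki}-y_{kl})\quad\text{for distinct }i,k,l.
\]
This is the Orlik--Terao algebra of the complete graph (\cite{OT94}). The relations hold for $y_{il}=1/(z_l-z_i)$, where $z_0,\dots,z_d$ are distinct elements of any field. There is also an additive map from the degree $d$ part of $A$ to $\St(K^d)$, given by
\[
y_{i_1l_1}\cdots y_{i_dl_d}\longmapsto\langle x_{l_1}-x_{i_1},\dots,x_{l_d}-x_{i_d}\rangle.
\]
To check the second relation, put $u=x_i-x_k$, $v=x_l-x_k$ and $e=v-u$. Then \eqref{Cocycle} gives $[u,v,\dots]=[e,v,\dots]-[e,u,\dots]$, and $\det(e,u,\dots)=\det(e,v,\dots)=-\det(u,v,\dots)$. This map sends $Y_i=\prod_{l\neq i}y_{il}$ to $C_i$.

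\begin{lemma}\label{LemmaCut}
We have $Y_0+\dots+Y_d=0$. For $1\leq j\leq d$, the sum $Y_j+\dots+Y_d$ is an integer combination of monomials of degree $d$ in the generators $y_{il}$ with $i<j\leq l$.
\end{lemma}

\begin{proof}
Fix $0\leq j\leq d$. For a nonempty set $M\subseteq\{0,\dots,d\}$ put
\[
Y(M)=\sum_{k\in M,\;k\geq j}\ \prod_{n\in M\setminus\{k\}}y_{kn}.
\]
For distinct $i,l\in M$, a comparison of the terms with the same $k$ shows that
\[
Y(M)=y_{il}\bigl(Y(M\setminus\{l\})-Y(M\setminus\{i\})\bigr).
\]
If all elements of $M$ are smaller than $j$, then $Y(M)=0$. If all are at least $j$, then $Y(M)=1$ for $|M|=1$, and the recursion gives $Y(M)=0$ for $|M|\geq2$. The case $j=0$ is the first claim. For any other $M$ we can apply the recursion with $i<j\leq l$, and the second claim follows by induction on $|M|$.
\end{proof}

Call a sequence $z_0,\dots,z_d$ of distinct elements of $K$ \emph{sorted} if
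\begin{equation}\label{Sorted}
\frac{z_j-z_{j-1}}{z_l-z_i}\in\cO\quad\text{whenever } i<j\leq l.
\end{equation}
Every finite subset of $K$ can be sorted. Indeed, let $\gamma$ be the least valuation of a difference of two of its elements. The equivalence relation $\nu(z-z')>\gamma$ has at least two classes; sort each of them by induction and list the classes one after another. For the rest of this section, $p$ and $d$ are as in Theorem~\ref{MainTheorem}.

\begin{lemma}\label{LemmaCongruence}
Let $z_0,\dots,z_d$ be sorted, and put $t_j=z_j-z_{j-1}$ and $r_i=\prod_{l\neq i}(z_i-z_l)^{-1}$. Then
\[
\Theta(z):=\sum_{j=1}^d t_j^d\,(r_j+\dots+r_d)\in1+p\cO.
\]
\end{lemma}

\begin{proof}
Choose a permutation $\pi$ with $\nu(t_{\pi(1)})\leq\dots\leq\nu(t_{\pi(d)})$. Since $\Theta$ is invariant under translation and scaling, we may take $z_0=0$ and $t_{\pi(1)}=1$. In the polynomial ring $\Z[s_1,\dots,s_{d-1}]$ put $T_{\pi(a)}=s_1\cdots s_{a-1}$ and $Z_i=T_1+\dots+T_i$. The homomorphism to $\cO$ given by $s_a\mapsto t_{\pi(a+1)}/t_{\pi(a)}$ sends $T_j$ to $t_j$ and $Z_i$ to $z_i$. It extends to the localization $R$ of the polynomial ring at the preimage of $\fm$. The element $p$ is prime in $R$. It suffices to show that $\Theta(Z)\in1+pR$.

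Let $i<l$. One of the monomials $T_{i+1},\dots,T_l$ divides all the others. The quotient of $Z_l-Z_i$ by this monomial is a polynomial, and its image in $\cO$ is a unit by \eqref{Sorted}. So this quotient is a unit of $R$, and $T_j/(Z_l-Z_i)\in R$ for $i<j\leq l$. Lemma~\ref{LemmaCut}, with $y_{il}=1/(Z_l-Z_i)$ and $Y_i=(-1)^dr_i(Z)$, now shows that $\Theta(Z)\in R$.

Lagrange interpolation gives $\sum_i r_i(Z)Z_i^d=1$, so
\[
\Theta(Z)-1=\sum_{i=1}^d r_i(Z)\bigl(T_1^d+\dots+T_i^d-(T_1+\dots+T_i)^d\bigr).
\]
Each bracket is divisible by $p$, because $d$ is a power of $p$. Hence $p$ divides $(\Theta(Z)-1)\prod_{i<l}(Z_l-Z_i)$ in $R$. Each $Z_l-Z_i$ is a sum of distinct monomials, so it is not divisible by $p$. It follows that $p$ divides $\Theta(Z)-1$.
\end{proof}

We turn to the theorem itself. Choose a linear functional $\xi$ on $K^d$ which vanishes on no edge vector of any $S\in\cS$. Let $E$ consist of the vectors $w/\xi(w)$, where $w$ runs over these edge vectors, and let $\cB$ be given by Lemma~\ref{LemmaBasis}. Relabel the vertices of each $S$ so that the sequence $z_i=\xi(x_i)$ is sorted. In doing so we keep the original values of $\det S$ and $h_F(S)$, and the original cone at each vertex, so \eqref{Cones} remains true. For $1\leq j\leq d$ put $t_{S,j}=z_j-z_{j-1}$ and expand
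\[
D_{S,j}:=C_j+\dots+C_d=\sum_{b\in\cB}c(S,j,b)\,[b],\qquad c(S,j,b)\in\Z.
\]
We need three properties of these coefficients.

By Lemma~\ref{LemmaCut}, $D_{S,j}$ is an integer combination of symbols $[a]$, where $a$ is a basis made of vectors $(x_l-x_i)/(z_l-z_i)$ with $i<j\leq l$. By \eqref{Sorted} we have $t_{S,j}L(a)\subseteq L(S)$. So Lemma~\ref{LemmaBasis}(ii) gives
\begin{equation}\label{First}
c(S,j,b)\neq0\quad\Longrightarrow\quad t_{S,j}L(b)\subseteq L(S).
\end{equation}
In this case $\nu(t_{S,j}^d\det b)\geq m(S)$, with equality only if $t_{S,j}L(b)=L(S)$.

Next, since $\sum_iC_i=0$, the first formula in \eqref{Cones} gives $\sum_j\epsilon_F(D_{S,j})\,t_{S,j}=-\xi(h_F(S))$. The sum of these expressions over $S$ is zero, because $\cS$ is balanced. By Lemma~\ref{LemmaBasis}, taking the coefficient of $[b]$ is an integer combination of the maps $\epsilon_F$. Hence
\begin{equation}\label{Second}
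\sum_{S,j}c(S,j,b)\,t_{S,j}=0\quad\text{for every }b\in\cB.
\end{equation}

Finally, $\Phi_\xi[b]=\det b$. So the second formula in \eqref{Cones} and Lemma~\ref{LemmaCongruence} give, for every $S$,
\begin{equation}\label{Third}
\sum_{j,b}c(S,j,b)\,t_{S,j}^d\det b=\sum_jt_{S,j}^d\,\Phi_\xi(D_{S,j})\in(-1)^d\det S\cdot(1+p\cO).
\end{equation}

To prove (i), let $m_0$ be the minimal weight. Fix $b$ for which some $c(S,j,b)$ is nonzero, and let $\tau$ have the least valuation among the corresponding numbers $t_{S,j}$. The map $t\mapsto t^d$ is additive on $\cO/p\cO$, so by \eqref{Second}
\[
\sum_{S,j}c(S,j,b)\,(t_{S,j}/\tau)^d\equiv\Bigl(\sum_{S,j}c(S,j,b)\,t_{S,j}/\tau\Bigr)^d=0\pmod{p\cO}.
\]
By \eqref{First}, $\nu(\tau^d\det b)\geq m_0$. Hence $\sum_{S,j}c(S,j,b)\,t_{S,j}^d\det b$ has valuation at least $\nu(p)+m_0$. Summing over $b$ and using \eqref{Third}, we obtain (i).

To prove (ii), it suffices by \eqref{Third} to show that for each $b$ the sum
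\begin{equation}\label{LocalSum}
\sum_{L(S)=L}\ \sum_jc(S,j,b)\,t_{S,j}^d\det b
\end{equation}
has valuation greater than $m$. If $L$ is not a scalar multiple of $L(b)$, this holds for every term by \eqref{First}. Suppose that $L=\tau L(b)$, so that $\nu(\tau^d\det b)=m$. Consider any $S\in\cS$ and $j$ with $c(S,j,b)\neq0$ and $t_{S,j}/\tau\notin\fm$. Then
\[
L\subseteq(t_{S,j}/\tau)L\subseteq L(S),
\]
and the maximality of $L$ implies that $L(S)=L$ and that $t_{S,j}/\tau$ is a unit. Thus we may divide \eqref{Second} by $\tau$ and reduce modulo $\fm$, and only terms with $L(S)=L$ remain. Raising the resulting equation in $\Bbbk$ to the power $d$ shows that \eqref{LocalSum} lies in $\tau^d\det b\cdot\fm$. This proves (ii).

For $K=\Q$ and $p=2$, a sum of numbers of valuation $m$ has larger valuation exactly when the number of terms is even. This gives the last statement of Theorem~\ref{MainTheorem}.

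\section{Proof of Theorem \ref{SteinTheorem}}

From now on, simplices in $\R^d$ are ordered so that $\det S=d!\vol S>0$. Let $W=\R\oplus\R^d$, let $\xi$ be the first coordinate on $W$, and put $\hat x=(1,x)$ and $[S]=[\hat x_0,\dots,\hat x_d]\in\St(W)$. A point $x$ and a complete flag $F$ in $\R^d$ determine the flag $\R\hat x\subset\R\hat x+F_1\subset\dots\subset W$. We denote the corresponding homomorphism by $\epsilon_{x,F}$. The number $\epsilon_{x,F}[S]$ equals $\epsilon_F(C_i)$ if $x=x_i$, and is zero if $x$ is not a vertex of $S$. So by \eqref{Cones}
\begin{equation}\label{Hadwiger}
h_F(S)=-\sum_x\epsilon_{x,F}[S]\,x.
\end{equation}
The following fact is classical. We include a proof because formula \eqref{Local} will be used again.

\begin{lemma}\label{LemmaAdditive}
If an integer combination $\sum n_S\mathbf 1_S$ of indicator functions of simplices vanishes almost everywhere, then $\sum n_S[S]=0$ and $\sum n_Sh_F(S)=0$ for every $F$.
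\end{lemma}

\begin{proof}
Choose a positively oriented basis $u_1,\dots,u_d$ such that $u_1,\dots,u_i$ span $F_i$. We claim that for small $\delta>0$
\begin{equation}\label{Local}
\epsilon_{x,F}[S]=\sum_{s\in\{\pm1\}^d}s_1\cdots s_d\;\mathbf 1_S\bigl(x+s_1\delta u_1+s_2\delta^2u_2+\dots+s_d\delta^du_d\bigr).
\end{equation}
For each barycentric coordinate of $S$, take the least $i\in\{0,\dots,d\}$ such that it is not identically zero on $x+F_i$, where $F_0=0$. The sign of this coordinate at the point in \eqref{Local} is constant if $i=0$, and is a constant times $s_i$ otherwise. So the sum vanishes unless each of $1,\dots,d$ occurs as a value of $i$. The value $0$ always occurs, since the coordinates add up to one. If all $d+1$ values occur, there is a permutation $\sigma$ adapted to $F$ with $x_{\sigma(0)}=x$, and conversely. In that case exactly one $s$ contributes. For this $s$, the vector $s_iu_i$ is a positive multiple of $x_{\sigma(i)}-x$ modulo $F_{i-1}$, so $s_1\cdots s_d=\sgn(\sigma)$. This proves \eqref{Local}.

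For small $\delta$, the points in \eqref{Local} avoid any given finite set of hyperplanes. Hence every $\epsilon_{x,F}$ vanishes on $\sum n_S[S]$. The remaining flags of $W$ begin with a line in $\ker\xi$, and their homomorphisms vanish on each $[S]$. Lemma~\ref{LemmaBasis} now gives $\sum n_S[S]=0$, and \eqref{Hadwiger} gives the second assertion.
\end{proof}

Summing over a dissection, we can therefore define $[P]\in\St(W)$ and $h_F(P)$ for any polytope $P$. Both are additive, $h_F$ is invariant under translations, and \eqref{Hadwiger} and \eqref{Local} hold with $P$ in place of $S$.

Let us check the examples listed in the introduction. A product $S'\times S''$ of simplices of positive dimension has a triangulation with no new vertices. Near the vertex $(x_i',x_l'')$ it coincides with a simplex whose cone is obtained by concatenating the symbols $C_i'$ and $C_l''$. Concatenation respects the defining relations, so it is biadditive; we denote it by $*$. Then
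\[
h_F(S'\times S'')=-\sum_{i,l}\epsilon_F(C_i'*C_l'')\,(x_i',x_l'')=0,
\]
because $\sum C_i'=0$ and $\sum C_l''=0$. Thus products of polytopes and their affine images are balanced. So are the polytopes translation-equivalent to a cube, and so are zonotopes, which can be cut into parallelepipeds.

Now let $P$ be balanced. The first two assertions of Theorem~\ref{SteinTheorem} are trivial if $g_d=1$, so let $d$ be a power of $p$. The integral closure of $\Z[v_1,\dots,v_N]$ in $\R$ is the intersection of the valuation rings $\cO$ of $\R$ that contain all the $v_i$. If $p$ is a unit in $\cO$, then $\vol(P)/p\in\cO$ trivially. Otherwise the same follows from Theorem~\ref{MainTheorem}(i), after dividing all determinants by $d!$. This proves integrality. If the volumes are equal, we rescale to make them equal to $1$. Then $N/p$ is integral over $\Z$, so $p$ divides $N$.

It remains to show that $g_d$ is optimal. The product $\Delta^a\times\Delta^{d-a}$ of standard simplices has a triangulation into $\binom da$ simplices of determinant $1$, which settles the question for balanced polytopes. To obtain examples translation-equivalent to a cube, we use the following known facts (\cite{Had57}, \cite{JT78}, \cite{Sah79}). Let $\cP$ be the abelian group generated by the rational polytopes in $\R^d$, modulo rational dissections and rational translations. It is a $\Q$-vector space, and
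\[
\cP=\cP_1\oplus\dots\oplus\cP_d,
\]
where dilation by a rational number $\lambda>0$ acts on $\cP_k$ as multiplication by $\lambda^k$. The space $\cP_d$ contains all parallelepipeds, and a polytope whose class lies in $\cP_d$ is translation-equivalent to a cube. Finally, for a simplex $S$ with vertices $x_0,\dots,x_d$ in any order and $\lambda,\mu>0$, the simplex $(\lambda+\mu)S$ can be cut into translates of the polytopes
\begin{equation}\label{Canonical}
\lambda S_a'+\mu S_a'',\qquad S_a'=\operatorname{conv}(x_0,\dots,x_a),\quad S_a''=\operatorname{conv}(x_a,\dots,x_d),\quad 0\leq a\leq d.
\end{equation}

\begin{lemma}\label{LemmaMiddle}
Let $q$ be a prime, and let $\mathcal N\subseteq\cP$ be the subgroup generated by the rational simplices with determinant in $q^2\Z_{(q)}$. Then $\cP_k\subseteq\mathcal N$ for $1<k<d$.
\end{lemma}

\begin{proof}
Suppose that $y\in\cP_k$ satisfies $gy=q^ny$ for some $g\in\mathrm{SL}_d(\Q)$ and some integer $n\neq0$. Dilating by a large power of $q$ shows that $q^My\in\mathcal N$ for some $M$. Since $\mathcal N$ is invariant under $g^{\pm1}$, we get $y\in\mathcal N$. The same applies to rational multiples of $y$. So it suffices to prove that such eigenvectors span $\cP_k$. Let $\psi$ be a linear functional on $\cP$ that vanishes on all of them and on all $\cP_l$ with $l\neq k$. We show that $\psi(S)=0$ for every rational simplex $S$.

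For $0<a<d$, decompose the classes of $S_a'$ and $S_a''$ into homogeneous components in their own affine spans. Taking Minkowski sums of polytopes in these two complementary directions is bilinear. So the class of $\lambda S_a'+\mu S_a''$ is $\sum_{i,j\geq1}\lambda^i\mu^jy^a_{i,j}$, where $y^a_{i,j}\in\cP_{i+j}$ is the product of the $i$-th component of $S_a'$ and the $j$-th component of $S_a''$. Applying $\psi$ to the decomposition \eqref{Canonical} and comparing the coefficients of $\lambda\mu^{k-1}$, we get
\[
k\,\psi(S)=\sum_{a=1}^{d-1}\psi(y^a_{1,k-1}).
\]
The linear map that multiplies the directions of $S_a'$ by $q^{d-a}$ and those of $S_a''$ by $q^{-a}$ has determinant $1$, and it multiplies $y^a_{1,k-1}$ by $q^{d-ka}$. So only the term with $a=d/k$ can be nonzero. If $k$ does not divide $d$, we are done.

Otherwise put $a=d/k$, so that $2\leq a<d$. Since the order of the vertices was arbitrary, dilating any $a$ vertices of $S$ from another vertex $o$ by a factor $\lambda$ multiplies $\psi(S)$ by $\lambda$. Choose vertices $u_0,\dots,u_a$ different from $o$. Dilate by $2$, in turn, each of the $a$ subsets of $\{u_0,\dots,u_a\}$ that have size $a$ and contain $u_0$. Then dilate $\{u_1,\dots,u_a\}$ by $2^{1-a}$. In total, the edge from $o$ to $u_0$ has been stretched by $2^a$, all other vertices are in their original places, and $\psi(S)$ has doubled.

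Now extend an edge of $S$ in both directions to get a simplex $T$, in such a way that each added segment is $2^{-a}$ of the extended edge. This is possible because $2^a>2$. Then $T$ consists of $S$ and two other simplices, and $\psi$ takes the value $\psi(T)/2$ on each of these two. Hence $\psi(S)=0$.
\end{proof}

Fix a prime $q$, and choose $0<a<d$ with $\nu_q\binom da=\nu_q(g_d)\leq1$, where $\nu_q$ is the $q$-adic valuation. The class of the product $Q=\Delta^a\times\Delta^{d-a}$ lies in $\cP_2\oplus\dots\oplus\cP_d$. By Lemma~\ref{LemmaMiddle}, we can bring it into $\cP_d$ by adding and subtracting simplices with determinant in $q^2\Z_{(q)}$. Subtraction can be avoided: any simplex forms a parallelepiped together with $d!-1$ other simplices of the same volume, and we can add those instead. Let $P$ be a disjoint union of $Q$ and rational translates of the added simplices. It is translation-equivalent to a cube.

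The polytope $P$ has a dissection whose determinants lie in $\Z_{(q)}$ and add up to $\binom da$ modulo $q^2$. Let $n$ be a common denominator of these determinants, prime to $q$. Cutting each simplex $S$ into $n\det S$ simplices of equal volume, we get an equidissection of $P$ into $N$ simplices with $\nu_q(N)=\nu_q(g_d)$. Since $q$ was arbitrary, Theorem~\ref{SteinTheorem} follows.

\section{Proof of Theorem \ref{SymmetricTheorem}}

Let $d$ be even, and consider an equidissection of a polytope $P=-P$, rescaled so that all determinants equal $1$. Extend the $2$-adic valuation to $K=\R$. For a simplex $S$, let $\Lambda(S)\subseteq W$ be the lattice spanned by $\hat x_0,\dots,\hat x_d$. Call a lattice \emph{unimodular} if it has this form for some simplex of determinant $1$. For a unimodular lattice $\Lambda$, let $N_\Lambda$ be the number of simplices of the dissection with $\Lambda(S)=\Lambda$. We have to show that $\sum_\Lambda N_\Lambda$ is even.

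The determinant on $W$ and the functional $\xi$ induce a determinant and a functional $\bar\xi$ on $\Lambda/\fm\Lambda$. One unimodular lattice cannot properly contain another, so \eqref{Support} gives
\[
\Phi(\red_\Lambda[P])=\sum_{\Lambda(S)=\Lambda}\frac1{\bar x_0\cdots\bar x_d},
\]
where $\bar x_i$ is the image of $\hat x_i$. The value of this rational function at $\bar\xi$ is the image of $N_\Lambda$ in $\Bbbk$. Hence the parity of $N_\Lambda$ depends only on $P$ and $\Lambda$.

The involution $\iota(s,x)=(s,-x)$ of $W$ has determinant $1$, so $\iota[Q]=[-Q]$ for every polytope $Q$. Comparing our dissection with its reflection in the origin, we find that $N_{\iota\Lambda}\equiv N_\Lambda\pmod2$. It remains to show that $N_\Lambda$ is even when $\iota\Lambda=\Lambda$. In this case $\Lambda$ contains the vector $e=(2,0)$, which equals $\hat x+\iota\hat x$ for every $x$. Since $\iota w=-w+\xi(w)e$, the induced involution of $\Lambda/\fm\Lambda$ is
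\[
\bar\iota w=w+\bar\xi(w)\,\bar e.
\]

Suppose that $\bar e=0$, so that $\bar\iota$ is the identity. Cutting $P$ by a hyperplane through the origin gives $[P]=[Q]+\iota[Q]$, and hence $\red_\Lambda[P]=2\red_\Lambda[Q]$. As $\Bbbk$ has characteristic $2$, we get $\Phi(\red_\Lambda[P])=0$, and $N_\Lambda$ is even.

Suppose that $\bar e\neq0$. Choose a functional $\eta$ with $\eta(\bar e)=1$, and restrict $\Phi(\red_\Lambda[P])$ to the line $\eta+z\bar\xi$. We obtain
\[
f(z)=\sum_{\Lambda(S)=\Lambda}\ \prod_{i=0}^d\frac1{z+\eta(\bar x_i)}\in\Bbbk(z).
\]
The function $\Phi(\red_\Lambda[P])$ is invariant under $\bar\iota$, and $(\eta+z\bar\xi)\circ\bar\iota=\eta+(z+1)\bar\xi$. So $f(z+1)=f(z)$, which means that $f\in\Bbbk(z^2+z)$. Thus $f$ is zero or has even order at infinity. If $N_\Lambda$ were odd, $f$ would vanish at infinity to order exactly $d+1$, which is odd. This proves the theorem for even $d$.

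Now let $d\geq3$ be odd. Let $e_1,\dots,e_d$ be the standard basis, and put $w=c\,(1,\dots,1)$ with $c$ slightly larger than $1/d$. The convex polytope $P_0=\operatorname{conv}(\pm e_1,\dots,\pm e_d,\pm w)$ is simplicial: it is a cross-polytope with low pyramids built on two opposite facets. Give the label $i$ to $\pm e_i$ and the label $0$ to $\pm w$. This defines a simplicial map from $\partial P_0$ to the boundary of a simplex with vertices $0,\dots,d$. It takes the same value at opposite points, and the antipodal map of $\partial P_0$ has degree $(-1)^d=-1$. So our map has degree zero, and by Hopf's theorem it extends continuously to $P_0$.

By the relative simplicial approximation theorem (\cite{Zee64}), the extension can be taken simplicial on a triangulation of $P_0$ that does not subdivide $\partial P_0$. In other words, the labeling extends to the vertices of this triangulation so that every $d$-simplex has two vertices with the same label.

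Put $\varphi(\pm e_i)=\pm e_i$ and $\varphi(\pm w)=0$. For an interior vertex $v$ with label $i$ put $\varphi(v)=e_i$, where $e_0=0$. Vertices with the same label have images congruent modulo $2$, so $\det\varphi(S)$ is an even integer for every simplex $S$ of the triangulation. Expand each of these determinants as an alternating sum of determinants of $d$ position vectors, one for each facet of $S$. The interior facets cancel in the sum over $S$. The boundary facets containing $\pm w$ contribute $0$, and each of the other boundary facets contributes $1$. Hence
\[
\sum_S\det\varphi(S)=2^d-2\equiv2\pmod4.
\]

The set $\varphi(v)+4\Z_{(2)}^d$ is dense in $\R^d$. Move each vertex $v$ to a nearby point of this set, keeping opposite boundary vertices opposite; this is possible because $\varphi(-v)=-\varphi(v)$ on the boundary. If the displacements are small, we get a triangulation of a centrally symmetric convex polytope with $2d+2$ vertices. Its determinants are positive, lie in $2\Z_{(2)}$, and add up to $2$ modulo $4$. So they have the form $2a_S/n$, where $n$ is odd and the $a_S$ are positive integers with odd sum. Cutting each $S$ into $a_S$ simplices of equal volume gives the required equidissection, and Theorem~\ref{SymmetricTheorem} is proved.

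\section{Proof of Theorem \ref{BoxTheorem}}

Consider an equidissection of $P$ into $N$ simplices. Fix a prime $p$ and extend the $p$-adic valuation to a valuation $\nu$ on $K=\R$. It suffices to show that $\nu(N)\geq\nu(d!)$.

The Steinberg module of a plane is the group of divisors of degree zero on the projective line, with $[u,w]$ corresponding to $(u)-(w)$. Let $E_i\subseteq\R$ be the set of $i$-th coordinates of the vertices of the boxes that make up $P$. Lemma~\ref{LemmaBasis}, applied to $\{(1,x):x\in E_i\}$, gives a set $\cB_i$ of segments. The indicator function of any segment with ends in $E_i$ is, almost everywhere, an integer combination of their indicator functions. Therefore, almost everywhere,
\[
\mathbf 1_P=\sum_Bc_B\mathbf 1_B,
\]
where the $c_B$ are nonzero integers and $B$ runs over some distinct boxes $b_1\times\dots\times b_d$ with $b_i\in\cB_i$. By Lemma~\ref{LemmaAdditive}, $[P]=\sum c_B[B]$. Choose one of these boxes with $\nu(\vol B)$ minimal. After translating and rescaling each coordinate, we may assume that it is $[0,1]^d$. Then all the numbers $\vol B$ lie in $\cO$, and so does $\vol P$.

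Put $\Lambda=\cO^{d+1}$. We claim that $\red_\Lambda[P]\neq0$. The standard triangulation of a box $B$ consists of $d!$ simplices of determinant $\vol B$. They all have the same lattice $\Lambda(S)$, spanned by the vectors $\hat x$ for all vertices $x$ of $B$. Since $\vol B\in\cO$, this lattice cannot properly contain $\Lambda$. So by \eqref{Support}, $\red_\Lambda[B]=0$ unless the lattice equals $\Lambda$. Equality means that the ends $u_i<w_i$ of each side $b_i$ lie in $\cO$ and have distinct residues, that is, $L(b_i)=\cO^2$.

Let $B$ be such a box, let $F$ be the coordinate flag in $\Bbbk^d$, and define $\epsilon_{x,F}$ for $x\in\Bbbk^d$ as we did over $\R$. Then
\[
\sum_{x\in\Bbbk^d}\epsilon_{x,F}(\red_\Lambda[B])\,(x)=\bigotimes_{i=1}^d\bigl((\bar u_i)-(\bar w_i)\bigr)
\]
in the free abelian group on $\Bbbk^d$. Indeed, the corresponding identity for $[B]$ over $\R$ follows from \eqref{Local}. It survives reduction, because an $i$-dimensional face of the triangulation is parallel to $F_i$ exactly when its vertices agree in the last $d-i$ coordinates. By Lemma~\ref{LemmaBasis}(iii), these tensors are linearly independent for distinct $B$. At least one such box occurs, namely $[0,1]^d$, so the claim follows.

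Hence $\red_\Lambda[S]\neq0$ for some simplex $S$ of the equidissection. By \eqref{Support} we have $\Lambda\subseteq\Lambda(S)$, so $\nu(\det S)\leq0$. Since $N\det S=d!\vol P$ and $\vol P\in\cO$, we conclude that $\nu(N)\geq\nu(d!)$. This proves Theorem~\ref{BoxTheorem}.

\end{document}
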